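\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\subjclass[2020]{35A01, 35K61, 49J40}

\begin{document}
\title[A short proof under the bounded slope condition]{A short existence and
uniqueness proof for parabolic equations under the bounded slope condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[
  \left\{
  \begin{array}{ll}
    \partial_t u-\Div\big(D_\xi f(t,Du)\big)=0 & \quad\text{in }\Omega_T,\\[3pt]
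    u=u_o & \quad\text{on }\partial_{\mathcal P}\Omega_T,
  \end{array}
  \right.
\]
on a bounded convex domain, with $f$ convex in the gradient and merely
integrable in time. Sch\"atzler and Siltakoski showed that Lipschitz data with
the bounded slope condition give rise to exactly one spatially Lipschitz
variational solution. We give a short, self-contained proof of their theorem,
with the same hypotheses and the same gradient bound. The bound is proved for a
single step of an implicit time discretization, and uniqueness follows from one
pair of comparison maps.
\end{abstract}

\maketitle

\section{Introduction and results}

The Hilbert--Haar theory produces Lipschitz minimizers of
\[
  v\mapsto\int_\Omega f(Dv)\dx
\]
for every convex $f\colon\R^n\to\R$, as soon as the boundary values satisfy the
bounded slope condition (Definition~\ref{def:bsc}); see
\cite{Haar,Hartman-Stampacchia} and \cite[Chapter~1]{Giusti}. Affine barriers
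control the slope of a minimizer at the boundary, and a comparison with its
translates carries this control into the interior. For the translation argument
in the presence of lower-order terms, see \cite{Mariconda-Treu}.

The parabolic counterpart is due to B\"ogelein, Duzaar, Marcellini and
Signoriello \cite{BDMS}. B\"ogelein and Stanin \cite{Boegelein-Stanin} then
studied a one-sided condition, and B\"ogelein, Duzaar and Treu \cite{BDT} treated
time-dependent boundary values under uniform convexity assumptions. In these
works the integrand does not depend on time. Sch\"atzler and Siltakoski
\cite{SS} extended the theorem of \cite{BDMS} to
\begin{equation}\label{eq:pde}
  \left\{
  \begin{array}{ll}
    \partial_t u-\Div\big(D_\xi f(t,Du)\big)=0
      & \quad\text{in }\Omega_T:=\Omega\times(0,T),\\[3pt]
    u=u_o & \quad\text{on }\partial_{\mathcal P}\Omega_T,
  \end{array}
  \right.
\end{equation}
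where $\partial_{\mathcal P}\Omega_T$ is the parabolic boundary.

Our purpose is to give a simpler proof of the main theorem of \cite{SS}.
Throughout, $\Omega\subset\R^n$ is open, bounded and convex, $T\in(0,\infty]$,
and $[0,T]$ means $[0,\infty)$ when $T=\infty$. Of
$f\colon[0,T]\times\R^n\to\R$ we require only that
\begin{equation}\label{eq:f}
  \left\{
  \begin{array}{l}
    f(t,\cdot)\text{ is convex for a.e.\ }t,\\[3pt]
    f(\cdot,\xi)\in L^1(0,\tau)\text{ for every }\xi\in\R^n
    \text{ and every finite }\tau\le T.
  \end{array}
  \right.
\end{equation}
For instance, $f(t,\xi)=a(t)|\xi|+b(t)\exp(|\xi|^2)$ is allowed for all
non-negative $a,b\in L^1(0,T)$.

We use the notion of solution from \cite{SS}, which originates with Lichnewsky
and Temam \cite{Lichnewsky-Temam}. For $u_o\in W^{1,\infty}(\Omega)$, let
$K^\infty_{u_o}(\Omega_T)$ be the set of all
$v\in L^\infty(\Omega_T)\cap C^0([0,T];L^2(\Omega))$ with
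$Dv\in L^\infty(\Omega_T,\R^n)$ and $v=u_o$ on $\partial\Omega\times(0,T)$.

\begin{definition}[Variational solutions]\label{def:solution}
For $T<\infty$, we call $u\in K^\infty_{u_o}(\Omega_T)$ a \emph{variational
solution} of \eqref{eq:pde} in $\Omega_T$ if
\begin{equation}\label{eq:vi}
\begin{split}
  \iint_{\Omega_T}f(t,Du)\dx\dt
  &\le\iint_{\Omega_T}\big[\partial_tv\,(v-u)+f(t,Dv)\big]\dx\dt\\
  &\quad+\tfrac12\|v(0)-u_o\|_{L^2(\Omega)}^2
        -\tfrac12\|(v-u)(T)\|_{L^2(\Omega)}^2
\end{split}
\end{equation}
for all $v\in K^\infty_{u_o}(\Omega_T)$ with $\partial_tv\in L^2(\Omega_T)$. For
$T=\infty$, we ask that $u\in K^\infty_{u_o}(\Omega_\infty)$ have this property
in $\Omega_\tau$ for every finite $\tau>0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{SS}}]\label{thm:main}
Suppose that $f$ satisfies \eqref{eq:f}, that $u_o\in W^{1,\infty}(\Omega)$, and
that $u_o|_{\partial\Omega}$ satisfies the bounded slope condition with constant
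$Q>0$. Then \eqref{eq:pde} has exactly one variational solution $u$ in
$\Omega_T$, and
\begin{equation}\label{eq:bound}
  \|Du\|_{L^\infty(\Omega_T,\R^n)}\le
  M:=\max\big\{Q,\|Du_o\|_{L^\infty(\Omega,\R^n)}\big\}.
\end{equation}
\end{theorem}

The proof in \cite{SS} has three stages. A parabolic problem with a gradient
constraint is solved for integrands that are weakly differentiable in time. The
constraint is then removed by parabolic comparison and maximum principles, which
rest on localization in time and space and on an $L^2$-bound for $\partial_tu$.
Finally, a general integrand is approximated by its Steklov averages. The more
recent paper \cite{BDT} also passes through a constrained parabolic problem.

None of these tools is needed below. We minimize successively
\[
  z\mapsto\int_{t_{i-1}}^{t_i}\!\int_\Omega f(t,Dz)\dx\dt
  +\tfrac12\int_\Omega|z-u_{i-1}|^2\dx,
\]
which makes sense under \eqref{eq:f} alone. The main observation is that the
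Hilbert--Haar argument applies to this elliptic problem with no loss in the
constant: if $u_{i-1}$ is $M$-Lipschitz, then so is the minimizer $u_i$. Hence
the scheme stays in a fixed compact set, while all Lipschitz competitors are
admissible. The resulting discrete inequality is used twice. Tested with an
earlier iterate, it gives equicontinuity in time. Tested with $v(t_{i-1})$, it
telescopes to a discrete form of \eqref{eq:vi}. For uniqueness, we test with
convex combinations of two mollified solutions, using a weight that decreases
linearly in time.

The ingredients have the following origins. The scheme is De Giorgi's method of
minimizing movements, and \eqref{eq:step} is its usual one-step inequality
\cite[Chapter~4]{AGS}. Averaging the data over each step is customary in Rothe's
method \cite{Roubicek}. That a closed convex set preserved by the resolvents is
preserved by the flow is a classical principle \cite{Brezis}, and Lipschitz
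bounds for resolvents on the torus appear, for example, in \cite{GGP}. The
uniqueness proof modifies the classical device of testing with the mollified
midpoint of two solutions \cite[Chapter~2]{Lions}. In \eqref{eq:vi} the midpoint
only identifies the solutions at time $T$, whereas the linear weight reaches all
times at once.

Section~\ref{sec:prelim} collects some elementary facts. We prove uniqueness in
Section~\ref{sec:unique}, treat a single time step in
Section~\ref{sec:elliptic}, and construct the solution in
Section~\ref{sec:existence}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on the hypotheses of Theorem~\ref{thm:main} are in force. We write
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of
$L^2(\Omega)$, and $v(t):=v(\cdot,t)$. As $\Omega$ is convex, each
$z\in W^{1,\infty}(\Omega)$ is Lipschitz on $\overline\Omega$ with constant
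$\|Dz\|_{L^\infty}$. For $M\le L<\infty$ put
\[
  \A_L:=\big\{z\in W^{1,\infty}(\Omega):
  z=u_o\text{ on }\partial\Omega,\ \|Dz\|_{L^\infty}\le L\big\},
  \qquad \A_\infty:=\bigcup_{M\le L<\infty}\A_L.
\]
The set $\A_L$ is convex and contains $u_o$. We give it the metric of
$L^2(\Omega)$, in which it is compact by the Arzel\`a--Ascoli theorem. In
particular it is closed, so $K^\infty_{u_o}(\Omega_T)$ consists exactly of the
continuous curves $[0,T]\to\A_L$, with $L<\infty$ arbitrary.

\subsection{Bounded slope condition}
\begin{definition}\label{def:bsc}
We say that $U\colon\partial\Omega\to\R$ satisfies the \emph{bounded slope
condition} with constant $Q$ if each $x_o\in\partial\Omega$ admits affine
functions $a^\pm$ with $|Da^\pm|\le Q$, $a^\pm(x_o)=U(x_o)$ and
$a^-\le U\le a^+$ on $\partial\Omega$.
\end{definition}

After tilting, these functions enclose all of $\A_M$. This is essentially
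\cite[Lemma~2.3]{BDMS}; we include a proof.

\begin{lemma}\label{lem:barrier}
For each $x_o\in\partial\Omega$ there are affine functions $\ell^\pm$ with
$|D\ell^\pm|=M$ and $\ell^\pm(x_o)=u_o(x_o)$ such that $\ell^-\le w\le\ell^+$ in
$\overline\Omega$ for all $w\in\A_M$.
\end{lemma}

\begin{proof}
Take $a^\pm$ from Definition~\ref{def:bsc} and, by convexity, a unit vector
$\nu$ with $\nu\cdot(x-x_o)\ge0$ on $\overline\Omega$. Since $|Da^+|\le M$, we
can choose $\lambda\ge0$ such that $\ell^+(x):=a^+(x)+\lambda\nu\cdot(x-x_o)$
satisfies $|D\ell^+|=M$. Clearly $\ell^+\ge u_o$ on $\partial\Omega$, with
equality at $x_o$. Given $x\in\overline\Omega$, pick $r\ge0$ with
$\bar x:=x-rD\ell^+/M\in\partial\Omega$. Then, for $w\in\A_M$,
\[
  w(x)\le u_o(\bar x)+Mr\le\ell^+(\bar x)+Mr=\ell^+(x).
\]
The construction of $\ell^-$ is symmetric.
\end{proof}

\subsection{Dominating functions and lower semicontinuity}\label{sec:energy}
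We set $f(t,\cdot):=0$ on the exceptional null set in \eqref{eq:f} and, if
$T<\infty$, for $t>T$. Then $f$ is a Carath\'eodory function on
$[0,\infty)\times\R^n$, convex in $\xi$ for every $t$. Let $\xi_j$ run through
the vertices of the cube $[-L,L]^n$. For $|\xi|\le L$, convexity gives
$f(t,\pm\xi)\le\max_jf(t,\xi_j)$ and $f(t,\xi)\ge2f(t,0)-f(t,-\xi)$. Hence
\begin{equation}\label{eq:g}
  |f(t,\xi)|\le g_L(t):=2|f(t,0)|+\max_j|f(t,\xi_j)|
  \qquad\text{for }|\xi|\le L,
\end{equation}
and $g_L\in L^1(0,\tau)$ for all finite $\tau$. By dominated convergence, the
energy $E_\tau(v):=\iint_{\Omega_\tau}f(t,Dv)\dx\dt$ satisfies
\begin{equation}\label{eq:cont}
  E_\tau(v_k)\to E_\tau(v)\qquad
  \text{if $|Dv_k|\le L$ and $Dv_k\to Dv$ in $L^2(\Omega_\tau,\R^n)$.}
\end{equation}

We also recall that, for convex $\phi\colon\R^n\to\R$, the functional
$z\mapsto\int_\Omega\phi(Dz)\dx$ is lower semicontinuous on $\A_L$. Indeed, its
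sublevel sets in $\A_L$ are convex and closed in $W^{1,2}(\Omega)$, hence weakly
closed, and a convergent sequence in $\A_L$ converges weakly in
$W^{1,2}(\Omega)$.

\subsection{Mollification in time}
We use the standard exponential mollification, cf.\ \cite{Kinnunen-Lindqvist}.
Let $\tau<\infty$, let $v\colon[0,\tau]\to\A_L$ be continuous, and extend $v$ to
$t<0$ by a chosen \emph{initial value} $v_o\in\A_L$. For $\eps>0$ put
\[
  [v]_\eps(t):=\frac1\eps\int_{-\infty}^te^{(s-t)/\eps}v(s)\ds .
\]
This is an average of elements of the closed convex set $\A_L$, so it lies in
$\A_L$. Moreover,
\begin{equation}\label{eq:ode}
  [v]_\eps(0)=v_o,\qquad v=[v]_\eps+\eps\,\partial_t[v]_\eps .
\end{equation}
Thus $[v]_\eps$ is an admissible comparison map, and integrating \eqref{eq:ode}
in time yields
\begin{equation}\label{eq:lip}
  \big\|D[v]_\eps(t)-D[v]_\eps(s)\big\|_{L^\infty}\le\tfrac{2L}{\eps}|t-s| .
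\end{equation}
Convolution with an approximate identity commutes with weak derivatives. Hence,
as $\eps\downarrow0$, we have $[v]_\eps\to v$ and $D[v]_\eps\to Dv$ in
$L^2(\Omega_\tau)$, and $E_\tau([v]_\eps)\to E_\tau(v)$ by \eqref{eq:cont}. If
$\partial_tv\in L^2(\Omega_\tau)$ and $v_o=v(0)$, then also
$\partial_t[v]_\eps\to\partial_tv$ in $L^2(\Omega_\tau)$.

\section{Uniqueness of variational solutions}\label{sec:unique}

\begin{lemma}\label{lem:unique}
Problem \eqref{eq:pde} has at most one variational solution.
\end{lemma}

\begin{proof}
By Definition~\ref{def:solution} we may assume $T<\infty$. Let $u,\tilde u$ be
solutions, and let $a:=[u]_\eps$ and $b:=[\tilde u]_\eps$, both with initial
value $u_o$. Put
\[
  d:=b-a,\qquad \theta(t):=\frac{T-t}{2T}\in[0,\tfrac12],\qquad
  v:=a+\theta d,\qquad \tilde v:=b-\theta d .
\]
The convex combinations $v,\tilde v$ of $a$ and $b$ are admissible comparison
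maps with $v(0)=\tilde v(0)=u_o$, and
$E_T(v)+E_T(\tilde v)\le E_T(a)+E_T(b)$ by convexity. Writing a prime for
$\partial_t$, we have $v-u=\theta d-\eps a'$ and
$\tilde v-\tilde u=-\theta d-\eps b'$ by \eqref{eq:ode}. We add the inequalities
\eqref{eq:vi} for the pairs $(u,v)$ and $(\tilde u,\tilde v)$ and discard the
non-positive terms at time $T$. This gives
\[
  E_T(u)+E_T(\tilde u)-E_T(a)-E_T(b)\le \mathrm{I}-\eps\,\mathrm{II},
\]
where
\[
  \mathrm{I}:=\int_0^T\langle v'-\tilde v',\theta d\rangle\dt,\qquad
  \mathrm{II}:=\int_0^T\big[\langle v',a'\rangle
  +\langle\tilde v',b'\rangle\big]\dt .
\]
Since $v'-\tilde v'=2(\theta d)'-d'$, $d(0)=0$, $\theta(T)=0$ and
$\theta'=-\frac1{2T}$, integration by parts shows
\[
  \mathrm{I}=\int_0^T\Big[\big(\|\theta d\|^2\big)'
  -\tfrac\theta2\big(\|d\|^2\big)'\Big]\dt
  =-\frac1{4T}\int_0^T\|d\|^2\dt .
\]
Since $\theta\|d'\|^2\le\frac12\|b'-a'\|^2\le\|a'\|^2+\|b'\|^2$, we also have
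\begin{align*}
  \mathrm{II}
  &=\int_0^T\Big[\|a'\|^2+\|b'\|^2-\theta\|d'\|^2
    -\theta'\langle d,d'\rangle\Big]\dt
  \ge\frac1{4T}\|d(T)\|^2\ge0 .
\end{align*}
Therefore
\[
  \frac1{4T}\int_0^T\|b-a\|^2\dt\le E_T(a)-E_T(u)+E_T(b)-E_T(\tilde u).
\]
As $\eps\downarrow0$, the right-hand side tends to zero and $b-a\to\tilde u-u$
in $L^2(\Omega_T)$. Hence $u=\tilde u$.
\end{proof}

\section{Existence for a single time step}\label{sec:elliptic}

The next lemma is the only place where the bounded slope condition is used.

\begin{lemma}\label{lem:step}
Let $\phi\colon\R^n\to\R$ be convex and $\Phi(z):=\int_\Omega\phi(Dz)\dx$. For
every $w\in\A_M$ there is $u\in\A_M$ such that
\begin{equation}\label{eq:step}
  \Phi(u)+\tfrac12\|z-u\|^2\le\Phi(z)+\tfrac12\|z-w\|^2
  \qquad\text{for all }z\in\A_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Fix $L\in[M,\infty)$. The functional $z\mapsto\Phi(z)+\frac12\|z-w\|^2$ is
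strictly convex and lower semicontinuous on the compact convex set $\A_L$, so it
has a unique minimizer $u$ there. Comparing $u$ with $u+s(z-u)$, using the
convexity of $\Phi$ and letting $s\downarrow0$, we obtain
\begin{equation}\label{eq:euler}
  \Phi(u)-\Phi(z)\le\langle u-w,z-u\rangle\qquad\text{for all }z\in\A_L .
\end{equation}
The right-hand side equals $\frac12(\|z-w\|^2-\|z-u\|^2-\|u-w\|^2)$, so
\eqref{eq:step} holds for $z\in\A_L$. It now suffices to show that $u\in\A_M$.
For then $u$ is the unique minimizer in $\A_M$, hence independent of $L$, and
\eqref{eq:step} follows for all $z\in\A_\infty$.

\smallskip
\emph{Step 1: The slope at the boundary.}
Fix $x_o\in\partial\Omega$, take $\ell^\pm$ from Lemma~\ref{lem:barrier}, and put
$\eta:=(u-\ell^+)_+$. Then $\eta=0$ on $\partial\Omega$ and
$z:=u-\eta=\min\{u,\ell^+\}\in\A_L$. If $p$ is a subgradient of $\phi$ at the
constant vector $D\ell^+$, then
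\[
  \Phi(u)-\Phi(z)
  =\int_{\{\eta>0\}}\big[\phi(D\ell^++D\eta)-\phi(D\ell^+)\big]\dx
  \ge\int_\Omega p\cdot D\eta\dx=0 .
\]
Now \eqref{eq:euler} and $w\le\ell^+$ give
$0\le-\langle u-w,\eta\rangle\le-\|\eta\|^2$, that is, $u\le\ell^+$. The
competitor $\max\{u,\ell^-\}$ gives $u\ge\ell^-$ in the same way. Thus
\begin{equation}\label{eq:boundary}
  |u(x)-u(x_o)|\le M|x-x_o|
  \qquad\text{for all }x\in\overline\Omega,\ x_o\in\partial\Omega .
\end{equation}

\emph{Step 2: The slope in the interior.}
Fix $y\in\R^n$, let $G:=\{x\in\Omega:x+y\in\Omega\}$, and define
\[
  \psi(x):=\big(u(x)-u(x+y)-M|y|\big)_+\qquad\text{for }x\in\overline G .
\]
If $x\in\partial G$, then $x$ or $x+y$ lies on $\partial\Omega$, so $\psi(x)=0$
by \eqref{eq:boundary}. Extended by zero, $\psi$ is therefore Lipschitz on
$\R^n$. Both $P:=\{\psi>0\}$ and $P+y$ are subsets of $\Omega$, so
\[
  z_1:=u-\psi\qquad\text{and}\qquad z_2:=u+\psi(\cdot-y)
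\]
equal $u_o$ on $\partial\Omega$. These functions exchange the gradients of $u$
on $P$ and $P+y$:
\[
  Dz_1(x)=Du(x+y),\qquad Dz_2(x+y)=Du(x)\qquad\text{for a.e.\ }x\in P,
\]
while $Dz_1=Du$ a.e.\ outside $P$ and $Dz_2=Du$ a.e.\ outside $P+y$. Hence
$z_1,z_2\in\A_L$ and $\Phi(z_1)+\Phi(z_2)=2\Phi(u)$. We add \eqref{eq:euler} for
$z_1$ and $z_2$ and use $w(x)-w(x+y)\le M|y|$ to find
\[
  0\le\int_P\big[u(x+y)-u(x)+w(x)-w(x+y)\big]\psi(x)\dx\le-\int_P\psi^2\dx .
\]
So $\psi=0$. As $y$ was arbitrary, $u$ is $M$-Lipschitz.
\end{proof}

\section{Existence for the parabolic problem
(Proof of Theorem \ref{thm:main})}\label{sec:existence}

By Lemma~\ref{lem:unique}, it remains to construct a solution that satisfies
\eqref{eq:bound}. Since $f$ has been extended to all $t\ge0$, and since a
solution in $\Omega_\infty$ is by definition a solution in every finite
cylinder, we may take $T=\infty$.

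\subsection{The discrete scheme}
For $m\in\N$ let $h:=2^{-m}$, $t_i:=ih$ and $I_i:=(t_{i-1},t_i]$. Starting from
$u_0:=u_o\in\A_M$, we apply Lemma~\ref{lem:step} successively with $w=u_{i-1}$
and the finite convex function $\phi(\xi)=\int_{I_i}f(t,\xi)\dt$. By
\eqref{eq:g} and Fubini's theorem, this yields $u_1,u_2,\ldots\in\A_M$ with
\begin{equation}\label{eq:discrete}
  \tfrac12\|z-u_i\|^2-\tfrac12\|z-u_{i-1}\|^2
  \le\iint_{\Omega\times I_i}\big[f(t,Dz)-f(t,Du_i)\big]\dx\dt
\end{equation}
for all $z\in\A_\infty$. We set $u^{(m)}(0):=u_o$ and $u^{(m)}(t):=u_i$ for
$t\in I_i$.

\subsection{The limit map}
Choose $z=u_j$ in \eqref{eq:discrete} and sum over $i=j+1,\ldots,k$. By
\eqref{eq:g} we get $\|u_k-u_j\|^2\le4|\Omega|\int_{t_j}^{t_k}g_M\dt$, and so
\begin{equation}\label{eq:equi}
  \big\|u^{(m)}(t)-u^{(m)}(s)\big\|^2
  \le4|\Omega|\int_s^{t+h}g_M(\sigma)\,\mathrm{d}\sigma
  \qquad\text{for }0\le s\le t .
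\end{equation}
As $\A_M$ is compact, a diagonal subsequence, not relabelled, converges at all
rational times. Using \eqref{eq:equi} with rational $s$ close to $t$, we see
that $u^{(m)}(t)$ is a Cauchy sequence for every $t$. Thus
\begin{equation}\label{eq:conv}
  u^{(m)}(t)\to u(t)\quad\text{in }\A_M\qquad\text{for every }t\ge0 .
\end{equation}
Passing to the limit in \eqref{eq:equi} shows that $u\colon[0,\infty)\to\A_M$ is
continuous. Hence $u\in K^\infty_{u_o}(\Omega_\infty)$, and \eqref{eq:bound}
holds. Lower semicontinuity on each time slice (Section~\ref{sec:energy}) and
Fatou's lemma, with the minorant $-|\Omega|g_M$, give
\begin{equation}\label{eq:lsc}
  E_\tau(u)\le\liminf_{m\to\infty}E_\tau\big(u^{(m)}\big)
  \qquad\text{for all }\tau\in(0,\infty).
\end{equation}

\subsection{The variational inequality}
Let $\tau>0$ be a dyadic rational, so that $\tau$ is a grid point for all large
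$m$. Let $v\in K^\infty_{u_o}(\Omega_\tau)$ with
$\partial_tv\in L^2(\Omega_\tau)$, and put $v^{(m)}(t):=v(t_{i-1})$ for
$t\in I_i$. We choose $z=v(t_{i-1})$ in \eqref{eq:discrete} and add the identity
\[
  \tfrac12\|v(t_i)-u_i\|^2-\tfrac12\|v(t_{i-1})-u_i\|^2
  =\int_{I_i}\langle\partial_tv,v-u_i\rangle\dt .
\]
When we sum over $i=1,\ldots,\tau/h$, the left-hand side telescopes, and we
obtain
\begin{align*}
  &E_\tau\big(u^{(m)}\big)+\tfrac12\big\|(v-u^{(m)})(\tau)\big\|^2\\
  &\qquad\le E_\tau\big(v^{(m)}\big)
  +\int_0^\tau\big\langle\partial_tv,v-u^{(m)}\big\rangle\dt
  +\tfrac12\|v(0)-u_o\|^2 .
\end{align*}
Suppose first that $t\mapsto Dv(t)$ is Lipschitz with values in
$L^\infty(\Omega,\R^n)$. Then $E_\tau(v^{(m)})\to E_\tau(v)$ by \eqref{eq:cont}.
Together with \eqref{eq:conv}, \eqref{eq:lsc} and dominated convergence, this
gives
\begin{equation}\label{eq:final}
  E_\tau(u)+\tfrac12\|(v-u)(\tau)\|^2
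  \le E_\tau(v)+\int_0^\tau\langle\partial_tv,v-u\rangle\dt
  +\tfrac12\|v(0)-u_o\|^2 .
\end{equation}
For general $v$, estimate \eqref{eq:lip} allows us to apply \eqref{eq:final} to
$[v]_\eps$ with initial value $v(0)$. Letting $\eps\downarrow0$ yields
\eqref{eq:final} for $v$.

Finally, let $\tau\in(0,\infty)$ be arbitrary and let $v$ be a comparison map on
$\Omega_\tau$. Then \eqref{eq:final} holds with $\tau$ replaced by any dyadic
$\tau'\in(0,\tau)$. Every term is continuous in $\tau'$, so it holds for $\tau$
as well. This is \eqref{eq:vi} in $\Omega_\tau$, and Theorem~\ref{thm:main} is
proved. \qed

\end{document}
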